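\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\M}{\mathcal M}
\newcommand{\bc}{\mathbb C}
\newcommand{\bp}{\mathbb P}
\newcommand{\h}{\hbar}
\newcommand{\un}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fN}{\mathfrak N}
\newcommand{\Gb}{\overline G}

\begin{document}

\title{Reconstruction of $\Theta$-Gromov-Witten invariants without semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Norbury coupled the Gromov-Witten theory of a variety $X$ to classes $\Theta_{g,n}$ related to the Br\'ezin-Gross-Witten tau function, and calculated the resulting invariants for $X=\bp^1$. We prove that these invariants are determined in every genus by the ordinary Gromov-Witten invariants of genus $0$ and $1$, with no semisimplicity assumption. The result applies to every smooth projective variety without odd cohomology and to every smooth complete intersection. The partition function is a Givental transform of a product, with a Br\'ezin-Gross-Witten tau function for each one-dimensional factor of quantum cohomology and a series in a single time variable for each other factor.
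\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth connected complex projective variety, and for $2g-2+n>0$ let $p:\Mb_{g,n}(X,\beta)\to\Mb_{g,n}$ be the stabilisation map. In \cite{NorGW}, Norbury used his classes $\Theta_{g,n}\in H^{2(2g-2+n)}(\Mb_{g,n})$ to define the $\Theta$-Gromov-Witten invariants
$$\Big\langle\Theta\cdot\prod_{i=1}^n\tau_{b_i}(v_i)\Big\rangle^g_\beta=\int_{[\Mb_{g,n}(X,\beta)]^{\rm vir}}p^*\Theta_{g,n}\cdot\prod_{i=1}^n\psi_i^{b_i}\,ev_i^*(v_i),\qquad v_i\in V=H^*(X;\bc).$$
Here we take curve classes $\beta$ modulo torsion. For $X=\bp^1$ he identified the stationary invariants with the expansion of the Legendre ensemble. His method rests on the Givental-Teleman classification \cite{GivGro,Tel}, and it determines the invariants whenever quantum cohomology is semisimple. Semisimplicity is very restrictive, since it forces all of $H^*(X)$ to be of type $(p,p)$ \cite{HMT}. It already fails for cubic threefolds and fourfolds.

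In this paper we remove that hypothesis. Let $\Lambda$ be the Novikov ring, let $\tau$ be a formal variable in the even part $V^{\rm ev}$, and let $K$ be an algebraic closure of the fraction field of $\Lambda[[\tau]]$. We call $V\otimes K$, with the big quantum product at $\tau$, the \emph{generic algebra}. We impose no condition on its even part. On its odd part we assume
\begin{equation}\tag{$*$}\label{star}
\text{every even nilpotent element of the generic algebra annihilates every odd element.}
\end{equation}
This is vacuous when $X$ has no odd cohomology. It also holds for every smooth complete intersection in projective space. Indeed, the odd cohomology of such a variety is zero or an irreducible representation of the monodromy group. In the second case monodromy fixes the even cohomology and preserves the quantum product, so even classes act on odd classes by scalars.

\begin{theorem}\label{main}
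If $X$ satisfies \eqref{star}, then its $\Theta$-Gromov-Witten invariants in all genera are determined by the graded space $H^*(X)$ with its pairing, the class $c_1(X)$, and the primary Gromov-Witten invariants of $X$ of genus $0$ and $1$.
\end{theorem}

The proof applies to any homogeneous cohomological field theory (CohFT) with flat unit satisfying \eqref{star}. In that generality genus $1$ cannot be omitted, and the statement is false without the class $\Theta$. Examples are given in Section~\ref{sec:ex}.

Theorem~\ref{main} comes from a formula. Write the generic algebra as a product $V_1\times\dots\times V_r$ of local algebras. Let $e_i$ be the unit of $V_i$, let $\eps_i:V\otimes K\to K$ be the corresponding character, and put $\chi_i=\dim V_i^{\rm ev}-\dim V_i^{\rm odd}$. Call $V_i$ \emph{simple} if it is one-dimensional, and in that case put $\Delta_i=1/\eta(e_i,e_i)$, where $\eta$ is the Poincar\'e pairing. Let $\mu$ be the grading operator, let $\xi$ be quantum multiplication by the Euler field $E$, and put $u_i=\eps_i(E)$.

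\begin{theorem}\label{formula}
Suppose that $X$ satisfies \eqref{star}. Up to a factor independent of the times $t_k\in V\otimes K$, its ancestor $\Theta$-partition function at $\tau$ is
\begin{equation}\label{decomp}
\widehat R\,\widehat T_0\prod_{i=1}^rZ_i,\qquad T_0(z)=\un-R^{-1}(z)\un,
\end{equation}
where $Z_i=Z^{\rm BGW}(\h\Delta_i^{1/2},\eps_i(t_0),\eps_i(t_1),\dots)$ if $V_i$ is simple, and otherwise
\begin{equation}\label{elem}
Z_i=(1-\eps_i(t_0))^{-\chi_i/8}\exp\sum_{g\geq2}F_{g,i}\Big(\frac{\h}{1-\eps_i(t_0)}\Big)^{2g-2}.
\end{equation}
The matrix $R(z)=I+R_1z+\cdots$ is determined by the genus $0$ theory. For simple $V_i$, its column $R(z)e_i$ is the unique solution of
\begin{equation}\label{rec}
(u_i-\xi)R_{m+1}e_i=(m+\mu)R_me_i,\qquad m\geq0.
\end{equation}
Each $F_{g,i}\in K$ is determined by $R$ and the primary invariants of genus $0$ and $1$.
\end{theorem}

Thus a factor that is not simple contributes just one number in each genus, however large its dimension. The series \eqref{elem} has the shape of the degree zero partition function of $\bp^1$ found in \cite{NorGW}.

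The classes $\Theta_{g,n}$ have dimension $g-1$, and this is why they behave so well. The next theorem concerns ordinary integrals and does not require homogeneity.

\begin{theorem}\label{gap}
Let $\Omega$ be a CohFT with flat unit whose generic algebra is local, has dimension greater than $1$, and satisfies \eqref{star}. Let $\eps$ be the character of the algebra of $\Omega$, and let $\alpha$ be a tautological class of complex dimension $k$ on $\Mb_{g,n}$, $n\geq1$. Then
$$\int_{\Mb_{g,n}}\alpha\cdot\Omega_{g,n}(v_1,\dots,v_n)=\begin{cases}0,&k<g-1,\\ \eps(v_1)\cdots\eps(v_n)\,P_\alpha,&k=g-1,\end{cases}$$
where $P_\alpha$ is a linear combination, depending only on $\alpha$, of contractions of primary correlators of genus $0$ and $1$.
\end{theorem}

We reduce Theorem~\ref{gap} to genus zero using the vanishing theorem of Ionel \cite{Ion} and Faber-Pandharipande \cite{FP}. This reduction was used for reconstruction by Faber-Shadrin-Zvonkine \cite{FSZ} and Krawitz-Shen \cite{KS}, in theories of conformal dimension at most $1$, where a grading does the rest. A factor of the generic algebra comes with no such grading. The main new step, Proposition~\ref{graph}, is an inequality which replaces it. We prove it with Kempf's method of optimal filtrations \cite{Kem}. We also need to split a CohFT along the factors of its algebra. The genus zero antecedents of this are the decomposition theorems of Hertling-Manin \cite{HM} and Katzarkov-Kontsevich-Pantev-Yu \cite{KKPY}, and the semisimple case is contained in \cite{Tel}. Condition \eqref{star} is needed only for Proposition~\ref{graph}. We do not know whether it can be removed.

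Section~\ref{sec:theta} collects the facts about tautological classes that we use. Section~\ref{sec:cohft} proves the splitting and treats the simple factors. Section~\ref{sec:graph} proves the genus zero inequality. The three theorems are proven in Section~\ref{sec:proofs}, which ends with examples.

\section{Tautological classes and the Br\'ezin-Gross-Witten tau function}\label{sec:theta}

The classes $\Theta_{g,n}$ are constructed in \cite{NorNew}, where they are shown to be tautological and to have the following properties. Here and below, $\pi$ forgets marked points.
\begin{enumerate}
\item[(i)] The pull-back of $\Theta_{g,n}$ to a boundary stratum is the product of the $\Theta$ classes of its vertices.
\item[(ii)] $\Theta_{g,n+1}=\psi_{n+1}\cdot\pi^*\Theta_{g,n}$.
\item[(iii)] $\Theta_{0,n}=0$ and $\int_{\Mb_{1,1}}\Theta_{1,1}=\frac18$.
\end{enumerate}
By a conjecture of Norbury, proven by Chidambaram, Garcia-Failde and Giacchetto \cite{CGG}, the series
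$$Z^{\rm BGW}(\h,t_0,t_1,\dots)=\exp\sum_{g,n,\vec k}\frac{\h^{2g-2}}{n!}\int_{\Mb_{g,n}}\Theta_{g,n}\prod_{j=1}^n\psi_j^{k_j}t_{k_j}$$
is the Br\'ezin-Gross-Witten tau function of the KdV hierarchy.

For $n\geq1$, a monomial in $\psi$ and $\kappa$ classes on $\Mb_{g,n}$ of degree at least $\max(g,1)$ is a sum of push-forwards of tautological classes from boundary divisors \cite[Proposition 2]{FP}. Apply this repeatedly at the vertices of a decorated stable graph. Each application adds an edge, so the process stops, with the following result.

\begin{lemma}\label{gred}
For $n\geq1$, every tautological class on $\Mb_{g,n}$ is a linear combination of decorated strata classes of the same dimension in which vertices of genus $0$ and $1$ are undecorated, and each vertex $v$ of genus $g_v\geq1$ and valence $n_v$ carries a class of dimension at least $2g_v-2+n_v$.
\end{lemma}

\section{Cohomological field theories}\label{sec:cohft}

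Let $V$ be a finite-dimensional $\mathbb Z/2$-graded vector space with an even, non-degenerate, supersymmetric form $\eta$. Koszul signs are understood throughout. A CohFT with flat unit $\un$ is a family of even $S_n$-equivariant maps $\Omega_{g,n}:V^{\otimes n}\to H^*(\Mb_{g,n})$ whose pull-backs under the gluing maps are given by contraction with $\eta^{-1}$, and which satisfies
$$\Omega_{g,n+1}(v_1,\dots,v_n,\un)=\pi^*\Omega_{g,n}(v_1,\dots,v_n),\qquad\Omega_{0,3}(v_1,v_2,\un)=\eta(v_1,v_2).$$
The coefficients may lie in any integral domain $\Lambda\supset\bc$. We only use classes with $n\geq1$. The algebra of $\Omega$ is defined by $\eta(ab,c)=\Omega_{0,3}(a,b,c)$, and the \emph{primary correlators} are the tensors $\int_{\Mb_{g,n}}\Omega_{g,n}$. We write $\Omega^{\rm top}$ for the degree zero part of $\Omega$, and put $\Omega^\Theta_{g,n}=\Theta_{g,n}\Omega_{g,n}$. The partition function of $\Omega^\Theta$ is
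$$\exp\sum_{g,n}\frac{\h^{2g-2}}{n!}\int_{\Mb_{g,n}}\Omega^\Theta_{g,n}(t(\psi_1),\dots,t(\psi_n)),\qquad t(z)=\sum_kt_kz^k.$$

\subsection{The generic point}
For a formal variable $\tau\in V^{\rm ev}$, the classes
$$\Omega^\tau_{g,n}(v_1,\dots,v_n)=\sum_{m\geq0}\frac1{m!}\pi_*\Omega_{g,n+m}(v_1,\dots,v_n,\tau,\dots,\tau)$$
form a CohFT with flat unit over $\Lambda[[\tau]]$. Its algebra is the \emph{big quantum algebra} of $\Omega$. Extending scalars to $K$, as in the introduction, gives the generic algebra. The partial derivatives in $\tau$ extend to commuting derivations of $K$. Their $K$-linear combinations give a derivation $\partial_v$ for each $v\in V^{\rm ev}\otimes K$, and in a constant basis
\begin{equation}\label{der}
\partial_v\Omega^\tau_{g,n}=\pi_*\Omega^\tau_{g,n+1}(\,\cdot\,,v).
\end{equation}

We call $\Omega$ \emph{homogeneous} if there are a number $D$, an even $\eta$-antisymmetric operator $\mu$, and an even vector $E_0$ such that, with $E=E_0+(1-\frac D2-\mu)\tau$,
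\begin{equation}\label{homog}
\deg\Omega^\tau_{g,n}(\vec v)+\pi_*\Omega^\tau_{g,n+1}(\vec v,E)=\sum_{j=1}^n\Omega^\tau_{g,n}(\dots,\mu v_j,\dots)+\tfrac D2(2g-2+n)\Omega^\tau_{g,n}(\vec v).
\end{equation}
Here $\deg$ acts on $H^m$ by $m/2$. The Gromov-Witten classes of $X$ form a homogeneous CohFT, with $D=\dim X$, $\mu=\deg-D/2$ and $E_0=c_1(X)$. The partition function of $(\Omega^\tau)^\Theta$ is then the ancestor $\Theta$-partition function of Theorem~\ref{formula}.

\subsection{Givental action}
We follow \cite{PPZ}. Let $R(z)=I+R_1z+\cdots$ be a series of even endomorphisms with $R(z)R(-z)^*=I$. The class $(R\cdot\Omega)_{g,n}$ is a sum over stable graphs, weighted by the inverse order of the automorphism group, with $\Omega$ at each vertex, $R^{-1}(\psi)$ on each leg, and
$$\frac{\eta^{-1}-\big(R^{-1}(\psi')\otimes R^{-1}(\psi'')\big)\eta^{-1}}{\psi'+\psi''}$$
on each edge. A translation acts by $(T\cdot\Omega)_{g,n}=\sum_m\frac1{m!}\pi_*\Omega_{g,n+m}(\,\cdot\,,T(\psi_{n+1}),\dots,T(\psi_{n+m}))$. The formula
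$$R.\Omega=R\cdot T\cdot\Omega,\qquad T(z)=z(\un-R^{-1}(z)\un),$$
defines a group action on CohFTs with flat unit. Hats denote the induced operations on partition functions.

By property (i), multiplication by $\Theta$ commutes with the sum over graphs. By (ii), $\Theta_{g,n+m}=\psi_{n+1}\cdots\psi_{n+m}\pi^*\Theta_{g,n}$. Hence, exactly as in \cite[Section 3.2]{NorGW},
\begin{equation}\label{thetaR}
(R.\Omega)^\Theta=R\cdot T_0\cdot\Omega^\Theta,\qquad T_0(z)=T(z)/z.
\end{equation}

We also use the following standard consequence of Givental's description of genus zero theory \cite{GivSym}.

\begin{lemma}\label{cone}
For $\Omega$ defined over a field, the big quantum algebras of $\Omega$ and $R.\Omega$ are isomorphic after a formal change of the variable $\tau$.
\end{lemma}
\begin{proof}
The genus zero part of $\Omega$ defines a Lagrangian cone whose tangent spaces $L_\tau$ are parametrised by $\tau$. The big quantum algebra is the algebra of operators $z\partial_v$ on $L_\tau/zL_\tau$. The cone of $R.\Omega$ is the image of the cone of $\Omega$ under the loop group element corresponding to $R$. This linear map carries tangent spaces to tangent spaces, and commutes with $z$ and with differentiation. If $V$ has an odd part, apply this with odd coordinates included and then set them to zero.
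\end{proof}

\subsection{Splitting along an idempotent}

\begin{proposition}\label{split}
Let $\Omega$ be a CohFT with flat unit over a field, let $e$ be an idempotent of its algebra, and put $f=\un-e$. There is an $R$, depending only on $e$ and the genus $0$ part of $\Omega$, such that $R^{-1}.\Omega$ is a direct sum of CohFTs with flat unit on $eV$ and $fV$.
\end{proposition}
\begin{proof}
Take all inputs from $eV$ or $fV$, and call a list of inputs \emph{mixed} if both kinds occur. It suffices to make all mixed classes vanish, since the unit axiom for $\un$ then gives the unit axioms for $e$ and $f$. Mixed classes vanish in degree zero. Suppose that they vanish in real degrees less than $m$, and let $\phi_{g,n}$ be their degree $m$ part.

The spaces $eV$ and $fV$ are orthogonal. So for mixed inputs, each term in the gluing axiom has a mixed factor. Consequently $\phi_{g,n}$ restricts to a contraction of $\phi_{g-1,n+2}$ on the non-separating divisor, and to a contraction of
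\begin{equation}\label{cocycle}
\phi\otimes\Omega^{\rm top}+\Omega^{\rm top}\otimes\phi
\end{equation}
on a separating divisor.

\emph{Genus zero.} If $m$ is odd then $\phi_{0,n}=0$. Let $m=2k$ and $\Phi=\int\phi_{0,k+3}$. Let $x$'s denote elements of $eV$ and $y$'s elements of $fV$. Act on $\Omega$ by $\exp(\rho z^k)$, where $\rho$ exchanges $eV$ and $fV$ and $\rho^*=(-1)^{k+1}\rho$. This changes nothing in degrees less than $m$. It changes $\Phi(y,x,e,\dots,e)$ by $-\eta(\rho y,x)$, which comes from the leg carrying $y$. Every other term evaluates $\Omega^{\rm top}$ on a mixed list. Hence a unique $\rho$ arranges that
\begin{equation}\label{normal}
\Phi(y,x,e,\dots,e)=0\quad\text{for all }x,y.
\end{equation}
Pull back the relation between boundary points of $\Mb_{0,4}$ to $\Mb_{0,k+4}$ and pair it with $\phi_{0,k+4}(x_1,x_2,y_1,y_2,S)$, where $S$ is any list. By \eqref{cocycle}, only divisors with a factor $\Mb_{0,3}$ contribute. Since $x_iy_j=0$, we get
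$$\Phi(x_1x_2,y_1,y_2,S)+\Phi(x_1,x_2,y_1y_2,S)=0.$$
Taking $x_2=e$ reduces every mixed value of $\Phi$ to one with a single $y$. Taking $y_2=f$ shows that $\Phi(x_1,x_2,y,S)$ depends on $x_1,x_2$ only through $x_1x_2$. Thus \eqref{normal} gives $\Phi=0$, that is, $\phi_{0,k+3}=0$. For $n>k+3$ the group $H_{2k}(\Mb_{0,n})$ is spanned by boundary strata \cite{Kee}. So \eqref{cocycle} gives $\phi_{0,n}=0$ for all $n$, by induction.

\emph{Positive genus.} Let $g\geq1$ and suppose that $\phi$ vanishes in lower genus. Then $\phi_{g,n}$ vanishes on every boundary divisor, except those with a rational tail whose inputs are not mixed. On such a divisor it is pulled back from the genus $g$ factor, and the inputs on the tail are multiplied together.

Let $\delta_{a,b}$ be the sum of the divisors with a rational tail containing the markings $a$ and $b$. It is pulled back from $\Mb_{g,2}$. If $v_1\in eV$ and $v_2\in fV$, the description above gives
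$$\pi_*\big((\delta_{1,n+1}-\delta_{2,n+1})\,\phi_{g,n+1}(\vec v,e)\big)=\phi_{g,n}(\vec v),$$
because only the tail with markings $\{1,n+1\}$ contributes. By iteration, $\phi_{g,n}(\vec v)$ is the push-forward of
$$\gamma\cdot\phi_{g,n+N}(\vec v,e,\dots,e),\qquad\gamma=\prod_{j=1}^N(\delta_{1,n+j}-\delta_{2,n+j}).$$

Let $B$ be the moduli space of smooth genus $g$ curves with $n$ points that may coincide, and let $\mathcal C^N\to B$ be the $N$th fibre power of its universal curve. On the open set of curves with rational tails, $\gamma$ is pulled back from a product of $N$ differences of diagonals on $\mathcal C^N$. Each difference is cohomologically trivial on the fibres over $B$. The product therefore lies in the $N$th step of the Leray filtration, and vanishes when $N>\dim_{\mathbb R}B$. By \cite[Corollaire 8.2.8]{Del}, $\gamma$ is then a sum of push-forwards from the boundary divisors in the complement of this open set. Since $\phi$ vanishes on these divisors, $\phi_{g,n}(\vec v)=0$.

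This completes the induction on $m$. The product of the corrections $\exp(\rho z^k)$ converges $z$-adically, and each was chosen using genus zero data only.
\end{proof}

\subsection{The simple factors}
Let $\Omega$ be homogeneous, with generic algebra $V_1\times\dots\times V_r$. Apply Proposition~\ref{split} repeatedly to $\Omega^\tau$ over $K$. By Teleman's theorem \cite{Tel}, a one-dimensional CohFT with flat unit lies in the orbit of its degree zero part. Hence
\begin{equation}\label{blocks}
\Omega^\tau=R.(\Omega^1\oplus\dots\oplus\Omega^r),
\end{equation}
where $\Omega^i$ is a CohFT with flat unit on $V_i$, and $\Omega^i_{g,n}(e_i,\dots,e_i)=\Delta_i^{g-1}$ if $V_i$ is simple. Teleman's theorem modifies only the columns of $R$ belonging to simple factors, so the other columns depend only on genus zero. To determine the simple columns we adapt the argument of \cite[Section 8]{Tel}.

\begin{proposition}\label{columns}
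If $V_i$ is simple, then $R(z)e_i$ is the unique solution of \eqref{rec} with constant term $e_i$.
\end{proposition}
\begin{proof}
Define series of linear forms on $V\otimes K$ by
$$\ell(z)=\eps_i\circ R^{-1}(z),\qquad L(z)=z\ell'(z)-\ell(z)\mu+z^{-1}\ell(z)(u_i-\xi).$$
Since $\eps_i\circ(u_i-\xi)=0$, the series $L$ has no pole. Since $\eps_i=\Delta_i\eta(e_i,\cdot)$ and $\mu$ is antisymmetric, $L(0)e_i=0$.

Substitute \eqref{blocks} into \eqref{homog} with $n=3$, and restrict to $\M_{g,3}$. The graphs that contribute are the one-vertex graph and, in the term $\pi_*$, the three graphs with a rational tail marked by $\{j,4\}$. Let $\delta_j$ be the corresponding divisors. They are disjoint, and for any series $F$,
\begin{equation}\label{psi}
F(\psi_j)=\pi^*F(\psi_j)+\delta_j\cdot\pi^*\frac{F(\psi_j)-F(0)}{\psi_j}.
\end{equation}
So in each term of the resulting multilinear identity, at least one of $v_2,v_3$ enters the genus $g$ vertex as $R^{-1}(\psi_j)v_j$. Substituting $v_j=R(\psi_j)e_i$ for $j=2,3$ therefore kills all terms whose genus $g$ vertex belongs to a factor other than $V_i$.

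We compute the terms belonging to $V_i$. The translation makes the vertex class an invertible series $P=\Delta_i^{g-1}\exp\sum_{m\geq1}a_m\kappa_m$, so the contribution to $\Omega^\tau_{g,3}$ is $P\prod_j\ell(\psi_j)v_j$. In the term $\pi_*$, the graph with tail $\{j,4\}$ replaces the $j$th factor of this product by
$$\psi_j^{-1}\big(u_i\eps_i-\ell(\psi_j)\xi\big)v_j.$$
The term of \eqref{psi} containing $\delta_j$ replaces it by $\psi_j^{-1}u_i(\ell(\psi_j)-\eps_i)v_j$. The remaining part of the one-vertex graph multiplies the product by a series in the $\kappa$ classes. After the substitution, \eqref{homog} becomes
$$L(\psi_1)v_1+\big(L(\psi_2)R(\psi_2)e_i+L(\psi_3)R(\psi_3)e_i+c_g(\kappa)\big)\,\ell(\psi_1)v_1=0$$
for some series $c_g$ in $\kappa_1,\kappa_2,\dots$.

The $\psi$ and $\kappa$ classes are algebraically independent in $H^*(\M_{g,3})$ in a range of degrees tending to infinity with $g$ \cite{Mil,Loo}. In that range we may set $\psi_2$, $\psi_3$ and all $\kappa_m$ to zero, which gives $L(z)=-c_g(0)\ell(z)$. Evaluation on $e_i$ at $z=0$ gives $c_g(0)=0$. Hence $L=0$. Since $\ell(z)=\Delta_i\eta(R(-z)e_i,\cdot)$, this is \eqref{rec}.

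For uniqueness, let $C_v$ be multiplication by an even vector $v$. Equations \eqref{der} and \eqref{homog} in genus zero give $\partial_v\xi=C_v+[C_v,\mu]$. Differentiate the identity ${\rm tr}(C_{e_l}\xi)=u_l\dim V_l^{\rm ev}$, where the trace is over the even part. The derivative of the projection $C_{e_l}$ is off-diagonal, and $C_{e_l}$ commutes with $\xi$ and $C_v$. So $\partial_vu_l=\eps_l(v)$, and the $u_l$ are distinct. Thus $u_i-\xi$ is invertible on $e_i^\perp$, and \eqref{rec} determines $R_{m+1}e_i$ up to a multiple of $e_i$. The next equation gives $\eta(e_i,(m+1+\mu)R_{m+1}e_i)=0$, which fixes the multiple.
\end{proof}

\section{An inequality for graphs in genus zero}\label{sec:graph}

In this section $\Omega$ satisfies the hypotheses of Theorem~\ref{gap}, and we work over $K$. Put $W=V^{\rm ev}\otimes K$ and $U=V^{\rm odd}\otimes K$. Let $\fm=\ker\eps$ be the maximal ideal of $W$. We have $w:=\dim W\geq2$. Indeed, if $w=1$ then products of odd elements, being nilpotent, vanish, so $U=0$ by non-degeneracy of $\eta$. Put $\theta=2^{-w}$.

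Let $G_n=\int_{\Mb_{0,n}}\Omega^\tau_{0,n}$ for $n\geq3$. By \eqref{der} and \eqref{star},
\begin{equation}\label{gen}
G_{n+1}(v,\,\cdot\,)=\partial_vG_n,\qquad G_3(v,\alpha,\beta)=\eps(v)\eta(\alpha,\beta)\qquad(v\in W,\ \alpha,\beta\in U).
\end{equation}
Consider a connected graph whose vertices have valence at least $3$, and each of whose legs carries $\un$, an element of $\fm$, or an element of $U$. Its \emph{value} is the contraction with $G_n$ at each $n$-valent vertex and $\eta^{-1}$ on each edge. If it has first Betti number $j$, with $a$ legs in $\fm$ and $b$ legs in $U$, define
$$k=\sum_v(n_v-3),\qquad h=j-1+\theta a+\tfrac12b.$$

\begin{proposition}\label{graph}
Every graph with non-zero value satisfies $k\geq h$.
\end{proposition}

Decompose $\eta^{-1}$ on each edge into its parts in $W\otimes W$ and $U\otimes U$. Cutting an edge of the second kind into two legs preserves the sums of $k$ and of $h$ over the components. So it suffices to prove the proposition with only the part in $W\otimes W$ on each edge, and we adopt this convention from now on.

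Suppose that some graph with non-zero value has $k/h=d_0$, where $h>0$ and $d_0<1$. We will degenerate the $G_n$ to homogeneous tensors that still have such a graph, and then show that this is impossible.

\subsection{Weightings}

\begin{definition}
Let $0\leq d<1$ be rational. A \emph{weighting of charge $d$} for the tensors $G_n$ is a rational grading $W=\bigoplus W^\delta$, extended by placing $U$ in degree $d/2$, such that:
\begin{enumerate}
\item[(a)] $\eta(W^\delta,W^{\delta'})=0$ unless $\delta+\delta'=d$;
\item[(b)] $W=W^{\geq0}$ and $\fm\subset W^{\geq\theta d}$;
\item[(c)] $G_n$ vanishes on homogeneous inputs of total degree greater than $d+n-3$.
\end{enumerate}
The \emph{limit} $\Gb_n$ is the component of $G_n$ on inputs of total degree exactly $d+n-3$.
\end{definition}

All degrees lie in $[0,d]$, so (c) is automatic when $n-3\geq d(n-1)$. Conditions (b) and (c) depend only on the filtration $W^{\geq\delta}$.

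\begin{lemma}\label{HM}
For some $d<1$ there exist a weighting of charge $d$ and a graph $\Gamma$ with non-zero value, $h>0$ and $k=dh$.
\end{lemma}
\begin{proof}
Choose $N$ larger than the valences of the given graph, and such that $n-3\geq d_0(n-1)$ for $n>N$. The tensors $G_3,\dots,G_N$, the vector $\un$ and a basis of $\fm$ form a point $x$ in a finite-dimensional representation $Y$ of $O(W)$, which acts trivially on $U$. Give these components the bidegrees
$$(n-3,\tfrac n2-1),\qquad(0,-\tfrac12),\qquad(0,\theta-\tfrac12)$$
respectively. A graph then defines an invariant polynomial on $Y$ of bidegree $(k,h)$. By the first fundamental theorem of invariant theory and Hilbert's finiteness theorem, the invariant ring is generated by finitely many connected graphs together with pairings of two vectors. The pairings have $h<0$.

Let $d$ be the least value of $k/h$ among the generators that have $h>0$ and do not vanish at $x$, and let $\Gamma$ attain it. Such generators exist because of the given graph. Every bihomogeneous invariant with $k<dh$ vanishes at $x$, so $d\leq d_0$.

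Let $\mathbb G_m$ act on the component of bidegree $(k,h)$ with weight $M(k-dh)$, where $M>0$ clears denominators, and on an extra line $K$ with weight $1$. An invariant of $O(W)\times\mathbb G_m$ on $Y\oplus K$ that vanishes on $Y\oplus0$ also vanishes at $(x,1)$. So the orbit closure of $(x,1)$ meets $Y\oplus0$. By the Hilbert-Mumford criterion \cite[Theorem 1.4]{Kem}, some one-parameter subgroup $(\lambda(s),s^c)$ takes $(x,1)$ to a limit in $Y\oplus0$ as $s\to0$. Necessarily $c>0$.

Let $W^\delta$ be the subspace on which $\lambda$ has weight $cM(\delta-d/2)$. Then (a) holds. Existence of the limit gives (b), and gives (c) for $n\leq N$. For $n>N$, (c) is automatic.
\end{proof}

Fix this $d$ and $\Gamma$. The \emph{norm} of a weighting is $\sum\delta^2\dim W^\delta$. In an eigenbasis of a maximal torus of $SO(W)$, the weightings are the rational points of a compact rational polytope. Only finitely many polytopes occur as the basis varies. Hence a weighting of least norm exists, and we fix one.

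Two filtrations arising from gradings that satisfy (a) have a common splitting, since two parabolic subgroups share a maximal torus. By strict convexity of the norm, all weightings of least norm therefore define the same filtration.

By (c), this filtration is multiplicative. So $\fm=W^{>0}$ if $d>0$, while $W=W^0$ if $d=0$. In both cases $\Gb_3$ makes $W$ a graded commutative local algebra with the same maximal ideal $\fm$. Its unit $\bar\un$ is the degree zero component of $\un$.

For an antisymmetric operator $A$ on $W$, extended by zero on $U$, write $(A\cdot G)(v_1,\dots,v_n)=-\sum_iG(\dots,Av_i,\dots)$. The next lemma is a version of the principle that an optimal one-parameter subgroup remains optimal for its limit \cite{Nes}.

\begin{lemma}\label{rigid}
If $A$ is antisymmetric and homogeneous of negative degree, and $A\cdot\Gb_n=0$ for all $n$, then $A=0$.
\end{lemma}
\begin{proof}
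Denote our grading by $\delta$. It is also a weighting for the tensors $\Gb_n$. These tensors have a unique filtration of least norm. By uniqueness, it is preserved by every isometry of $W$ that preserves $\fm$ and rescales each $\Gb_n$. This includes the one-parameter subgroup defined by $\delta-d/2$. So that filtration is split by a weighting $\delta'$ for the $\Gb_n$ which commutes with $\delta$.

For small rational $s>0$, the grading $(1-s)\delta+s\delta'$ is a weighting for the $G_n$. Indeed, (a) and (b) are convex conditions. The inequalities from (c) that are equalities for $\delta$ come from components of $\Gb_n$, so they hold for $\delta'$. The other inequalities are strict, and only finitely many of them matter. If $\delta'\neq\delta$, this weighting has smaller norm than $\delta$, which is impossible. So $\delta'=\delta$.

Now $\exp A$ preserves each $\Gb_n$, and hence preserves $\fm$. It therefore preserves the filtration $W^{\geq\delta}$, which forces $A=0$.
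\end{proof}

\subsection{Symmetries of the limit}
The following lemma is where we use that $\tau$ is generic.

\begin{lemma}\label{killing}
There are antisymmetric operators $A_v$ on $W$, linear in $v\in W$ and of degree $\delta-1$ for $v\in W^\delta$, such that
\begin{equation}\label{kill}
\Gb_{n+1}(v,\,\cdot\,)=A_v\cdot\Gb_n,\qquad n\geq3.
\end{equation}
\end{lemma}
\begin{proof}
Choose a homogeneous basis of $W$ with constant Gram matrix, and a constant basis of $U$. For $v\in W^\delta$, differentiating the first basis by $\partial_v$ defines an antisymmetric operator $B=\sum B_\gamma$, where $B_\gamma$ has degree $\gamma$. By \eqref{gen},
$$G_{n+1}(v,\,\cdot\,)=G_n'+B\cdot G_n,$$
where $G'_n$ is obtained by differentiating the components of $G_n$ in our basis. In particular $G'_n$ satisfies (c).

Suppose that the least $\gamma$ with $B_\gamma\neq0$ is smaller than $\delta-1$. Evaluate on inputs of total degree $d+n-3-\gamma$. The left side and $G'_n$ vanish by (c), so $B_\gamma\cdot\Gb_n=0$ for all $n$. This contradicts Lemma~\ref{rigid}. Hence $B_\gamma=0$ for $\gamma<\delta-1$. Evaluation in total degree $d+n-2-\delta$, which exceeds $d+n-3$, now gives \eqref{kill} with $A_v=B_{\delta-1}$.
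\end{proof}

From now on $C_v$ denotes multiplication by $v$ on $W$ in the limit algebra.

\begin{lemma}\label{nil}
The non-unital algebra $\fN$ generated by $C_v$ and $A_v$ for $v\in\fm$ satisfies $\fN^w=0$.
\end{lemma}
\begin{proof}
By \eqref{kill}, the operator defined by $\Gb_4(v,v',\cdot,\cdot)$ is $[A_v,C_{v'}]-C_{A_vv'}$. Applying \eqref{kill} twice gives
$$\Gb_{n+2}(v,v',\,\cdot\,)=A_v\cdot(A_{v'}\cdot\Gb_n)-A_{A_vv'}\cdot\Gb_n.$$
Both expressions are symmetric in $v,v'$. Put $[v,v']=A_vv'-A_{v'}v$. Using Lemma~\ref{rigid} for the second identity, we get
$$[A_v,C_{v'}]+[C_v,A_{v'}]=C_{[v,v']},\qquad[A_v,A_{v'}]=A_{[v,v']}.$$
So the operators $X_v=C_v+A_v$ satisfy $[X_v,X_{v'}]=X_{[v,v']}$. They form a nilpotent Lie algebra, because each bracket lowers degree by at least $1-d$. For degree reasons $A_v\bar\un=0$ and $A_{\bar\un}=0$. Hence $X_v\bar\un=v$ and $X_{\bar\un}=I$.

Decompose $W=\bigoplus W_\lambda$ into generalised weight spaces for this Lie algebra, where $\lambda\in W^*$. Each weight satisfies $\lambda(\bar\un)=1$. The component $\bar\un_\lambda$ is non-zero, since the vectors $X_v\bar\un$ fill $W$. If $v\in W_\nu$ and $\nu\neq\lambda$, then $X_v\bar\un_\lambda=0$, so $\lambda(v)=0$. Thus \emph{the weights are linearly independent}.

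Let $J$ act on $W^\delta$ by $e^{\pi i\delta}$. Since $C_v$ is symmetric and $A_v$ is antisymmetric,
$$JX_vJ^{-1}=(X_{Jv})^*.$$
Comparing characteristic polynomials shows that $\lambda\mapsto\lambda\circ J$ permutes the weights. By linear independence, an orbit of length $m$ makes $e^{-2\pi i/m}$ an eigenvalue of $J$. But every eigenvalue of $J$ has argument in $[0,\pi)$, because $d<1$. So $m=1$, and each weight vanishes on $W^{>0}$. For $v\in W^0$ we have $X_v=C_v$. It follows that $\eps$ is the only weight.

By Engel's theorem, any product of $w$ operators $X_v$ with $v\in\fm$ vanishes. If $v$ and $v'$ are homogeneous, the degrees of $C_vv'$ and $A_vv'$ differ by $1>d$, so at most one of them is non-zero. Hence a word in homogeneous operators $C_v$ and $A_v$, applied to a homogeneous vector, either vanishes or agrees with the corresponding product of the $X_v$. This proves the lemma.
\end{proof}

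\begin{proof}[Proof of Proposition~\ref{graph}]
The subspace $\fN W$ is proper and contains $\fm$, so it equals $\fm$. Define $\sigma\in W$ by $\eta(\sigma,\cdot)=\eps$. Since $\fN$ is closed under adjoints, $\fN\sigma=0$. In particular $\sigma$ annihilates $\fm\neq0$, so $\eps(\sigma)=0$. We record three consequences.
\begin{enumerate}
\item For $n\geq4$ and $v_i\in W$, the operator on $W$ defined by $\Gb_n(v_1,\dots,v_{n-2},\cdot,\cdot)$ lies in $\fN$. This follows from \eqref{kill} by induction, starting from $C_v\in\eps(v)I+\fN$.
\item The only non-zero component of the $\Gb_n$ with an odd input is $\Gb_3(v,\alpha,\beta)=\eps(v)\eta(\alpha,\beta)$. For two odd inputs this follows from \eqref{gen}, \eqref{kill} and $\eps\circ A_v=0$. For $b\geq4$ odd inputs, \eqref{kill} reduces the claim to the case of no even inputs, where it holds because $bd/2<d+b-3$.
\item $\Gb_3(\sigma,v,v')=\eps(v)\eps(v')$ for $v,v'\in W$, and every other component with an input $\sigma$ vanishes.
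\end{enumerate}

Expand the value of the graph $\Gamma$ of Lemma~\ref{HM} in homogeneous bases. In a non-zero term, the degrees of all inputs at all vertices add up to at least $d(\#\text{edges}+\theta a+b/2)$ by (a) and (b). They add up to at most $d\cdot\#\text{vertices}+k$ by (c). These bounds agree because $k=dh$. So $\Gamma$ also has non-zero value for the tensors $\Gb_n$, with $\bar\un$ on its unit legs and elements of $\fm$ on its $a$ other even legs.

Suppose that $\Gamma$ has a cycle, or a vertex with an odd leg. A cycle contributes a trace, and elements of $\fN$ have trace zero. So by (1) and (2), this cycle or vertex has only trivalent vertices, and it contributes a multiple of a product of copies of $\eps$. In other words, it sends $\sigma$ along each edge leaving it. By (3), a vertex receiving $\sigma$ is trivalent and sends $\sigma$ along its other two half-edges. Since $\Gamma$ is connected and $\eps(\sigma)=\eps(\fm)=0$, there is no further cycle, no further odd leg, and no leg in $\fm$. So $(j,a,b)$ is $(1,0,0)$ or $(0,0,2)$. In both cases $h=0$, a contradiction.

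Hence $\Gamma$ is a tree with no odd legs, and $h=\theta a-1>0$. Unit legs occur only at trivalent vertices, and can be removed without changing $k$. Root the tree at one leg. By (1), each vertex acts on any one of its inputs by an element of $\fN$, so the tree has depth less than $w$.

A rooted tree of depth at most $m$ has at most $2^m(k+1)$ leaves. This follows by induction, since the branches at the top vertex satisfy $\sum(k_i+1)=k+2$. Therefore $a\leq2^w(k+1)$, which says that $h\leq k$. This contradicts $k=dh<h$.
\end{proof}

\section{$\Theta$-Gromov-Witten invariants of $X$}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{gap}]
On even vectors, the character of the generic algebra is $1/w$ times the trace of multiplication on $W$. It is therefore defined over $\Lambda[[\tau]]$. So it suffices to prove the theorem for $\Omega^\tau$ and then set $\tau=0$. We may assume that each $v_i$ is $\un$ or lies in $\fm$ or $U$, and that $\alpha$ is a decorated stratum as in Lemma~\ref{gred}.

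Let $Q$ be the set of vertices of positive genus, and let $q$ be the number of edges meeting $Q$. The genus zero vertices and the edges between them form connected components $c$, with Betti numbers $j_c$ and dimensions $k_c$. Then
$$g-1=\sum_{v\in Q}(g_v-1)+\sum_c(j_c-1)+q,\qquad k\geq\sum_{v\in Q}(2g_v-2+n_v)+\sum_ck_c.$$
Subtracting gives
\begin{equation}\label{count}
k-(g-1)\ \geq\ \sum_{v\in Q}(g_v-1)+\Big(\sum_{v\in Q}n_v-q\Big)+\sum_c(k_c-j_c+1).
\end{equation}
By the gluing axiom, each component $c$ contributes to the integral the value of a graph as in Section~\ref{sec:graph}. If the integral is non-zero, Proposition~\ref{graph} shows that every term on the right of \eqref{count} is non-negative. Hence $k\geq g-1$.

If $k=g-1$, all of these terms vanish. So every vertex has genus $0$ or $1$, and such vertices are undecorated. No leg is attached to $Q$, and by Proposition~\ref{graph} no leg attached to a component $c$ lies in $\fm$ or $U$. Thus every $v_i$ equals $\un$. For general $\alpha$, we obtain $P_\alpha$ by expressing $\alpha$ as in Lemma~\ref{gred}, deleting all strata with a vertex of genus at least $2$, and placing $\un$ on every leg.
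\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
Applying \eqref{thetaR} to \eqref{blocks} gives \eqref{decomp}, where $Z_i$ is the partition function of $(\Omega^i)^\Theta$. For simple $V_i$ this is the stated Br\'ezin-Gross-Witten tau function. The claims about $R$ follow from Propositions~\ref{split} and~\ref{columns}.

Next we check that Theorem~\ref{gap} applies to each remaining $\Omega^i$, regarded as a CohFT over $K$. By \eqref{der}, the big quantum algebra of $\Omega^\tau$, in a new variable $\tau'$, is the base change of $V_1\times\dots\times V_r$ along the Taylor homomorphism $\exp(\partial_{\tau'}):K\to K[[\tau']]$. So the generic algebra of $\Omega^\tau$ has exactly $r$ local factors and satisfies \eqref{star}. By Lemma~\ref{cone}, the same holds for $\Omega^1\oplus\dots\oplus\Omega^r$. Hence the generic algebra of each $\Omega^i$ is local and satisfies \eqref{star}.

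The class $\Theta_{g,n}$ is tautological of dimension $g-1$. By Theorem~\ref{gap}, every integral of $(\Omega^i)^\Theta$ containing a $\psi$ class vanishes, and the others depend on their inputs only through $\eps_i$. For $g\geq2$ define
\begin{equation}\label{Fg}
F_{g,i}=\frac1{2g-2}\int_{\Mb_{g,1}}\Theta_{g,1}\,\Omega^i_{g,1}(e_i).
\end{equation}
In genus $1$ the corresponding integral is $\chi_i/8$, by property (iii). By property (ii), adding an input $e_i$ to an $n$-point integral multiplies it by $2g-2+n$. Summing over $n$ gives \eqref{elem}.

By Theorem~\ref{gap} again, \eqref{Fg} is a universal expression in the primary correlators of $\Omega^i$ of genus $0$ and $1$. Inverting \eqref{blocks} expresses these through $R$ and tautological integrals of $\Omega^\tau$ of genus $0$ and $1$. Lemma~\ref{gred} reduces such integrals to primary invariants of genus $0$ and $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
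By Theorem~\ref{formula}, the given data determine all integrals
$$\int_{\Mb_{g,n}}\Theta_{g,n}\,\Omega^\tau_{g,n}(v_1,\dots,v_n)\prod_j\psi_j^{b_j},\qquad n\geq1,$$
as elements of $K$. They lie in the subring $\Lambda[[\tau]]$, and at $\tau=0$ they are the ancestor $\Theta$-Gromov-Witten invariants of $X$. The invariants with $n=0$ follow from those with $n=1$ by property (ii). Finally, the descendant invariants are obtained from the ancestor invariants by a linear change of variables whose coefficients are genus zero two-point invariants \cite[Section 3.1]{NorGW}. These are determined by the primary genus zero invariants.
\end{proof}

\subsection{The 0-point series and examples}\label{sec:ex}
The proof gives a finite procedure for calculating each $F_{g,i}$. For example, $\Theta_2=\frac18\delta_{00}+\frac38\delta_{01}$ by \cite{NorGW}, and the gluing maps onto these two strata have degrees $8$ and $2$. So for dual bases $\{b_p\}$ and $\{b^p\}$ of $V_i$,
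$$F_{2,i}=\frac1{64}\sum_{p,q}\int_{\Mb_{0,4}}\Omega^i_{0,4}(b_p,b^p,b_q,b^q)+\frac3{16}\sum_p\int_{\Mb_{1,1}}\Omega^i_{1,1}(b_pb^p).$$

\emph{Genus $1$ is needed.} On $V=H^*(\bp^1)$, with point class $\omega$, put
$$\Omega_{g,n}(v_1,\dots,v_n)=\int_{\bp^1}v_1\cdots v_n\,\big((-c)^g\lambda_g+2(-c)^{g-1}\lambda_{g-1}\omega\big).$$
For $c=1$ this is the degree zero theory of $\bp^1$. For every $c\neq0$ it is a homogeneous CohFT with $D=1$ and $E_0=0$, and its genus zero part does not depend on $c$. The formula above gives $F_2=-c/64$. In every genus, the calculation of the Legendre ensemble in \cite{NorGW} gives
$$F_g=c^{g-1}\frac{(1-2^{-2g})B_{2g}}{g(g-1)}.$$

\emph{The class $\Theta$ is needed.} Take the topological field theory of the classical ring $H^*(\bp^3)$, and let $\eps$ be its character. Add to its genus $2$ classes the term $c\,\eps(v_1)\cdots\eps(v_n)\,\pi^*[{\rm pt}]$, where $[{\rm pt}]\in H^6(\Mb_2)$. The point class vanishes on the boundary of $\Mb_2$, and $(\eps\otimes\eps)(\eta^{-1})=0$. So the result is a homogeneous CohFT with flat unit and $D=3$, for every $c$. These theories agree in genus $0$ and $1$, but their ordinary genus $2$ invariants differ.

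\end{document}
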